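\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ep{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\cM{\mathcal{M}}
\newcommand\cA{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Spreading sets of hybrid reaction-diffusion epidemic models:\\ every convex shape occurs in quasi-periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the asymptotic shape of an invasion governed by a two-strain mutation-competition system in $\R^d$, $d\ge2$, with Laplacian diffusion and no drift. In one dimension, Griette and Matano showed that periodic mutation rates can make the right and left speeds different, which is impossible for a single strain. We determine how far this anisotropy can go.

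In almost periodic media with the hair-trigger effect, the spreading sets of the system are exactly the convex bodies that contain the origin in their interior. Those of the scalar Fisher-KPP equation are exactly the convex bodies that are symmetric about the origin. The coefficients are smooth, and their frequencies can be taken in any prescribed dense subgroup of $\R^d$. Thus one extra incommensurate frequency suffices to produce a cube or a simplex, whereas periodic media only produce analytic, positively curved shapes.

The condition on the origin cannot be dropped. Every convex body can be approximated by spreading sets, but a polytope, or a typical convex body in the sense of Baire, is a spreading set if and only if the origin is interior to it.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications (2020).} 35K57, 35K40, 35B15, 35B40, 92D30.\\
\textbf{Keywords.} Reaction-diffusion system, spreading set, anisotropic propagation, almost periodic medium, inverse problem.}

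\section{Introduction}

This paper deals with the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
u_t&=\Delta u+\big(r_u(x)-\kappa_u(x)(u+v)\big)u+\mu_v(x)v-\mu_u(x)u,&& t>0,\ x\in\R^d,\\
v_t&=\Delta v+\big(r_v(x)-\kappa_v(x)(u+v)\big)v+\mu_u(x)u-\mu_v(x)v,&& t>0,\ x\in\R^d,
\end{aligned}\right.
\end{equation}
and with its one-strain counterpart, the Fisher-KPP equation
\begin{equation}\label{scalar}
u_t=\Delta u+\big(r(x)-\kappa(x)u\big)u,\qquad t>0,\ x\in\R^d.
\end{equation}
The growth rates $r_u,r_v,r$ may change sign. The competition rates $\kappa_u,\kappa_v,\kappa$ and the mutation rates $\mu_u,\mu_v$ are positive. System \eqref{sys} governs the two infected classes of an SIS model in which the pathogen mutates and the total host density is constant \cite{GM1,GM2}. In that setting $\kappa_u,\kappa_v$ are the transmission rates, and each growth rate is the infection rate in a healthy population minus a recovery rate. The system is called hybrid because mutation dominates at low density and competition dominates at high density. It has no comparison principle.

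A localized outbreak occupies at time $t$ a region close to $tW$, where $W$ is a compact convex set called the \emph{spreading set}. For periodic scalar equations this goes back to G\"artner and Freidlin \cite{GF}; see also \cite{Wei,GHR}. Almost periodic and random scalar equations are treated in \cite{BN,LS,Zla}, and periodic hybrid systems in \cite{GM1,Gir}. These works compute $W$ from the coefficients. We address the converse question: \emph{which shapes can an invasion have?}

For \eqref{scalar} the linearized operator is self-adjoint, which forces $W=-W$. Griette and Matano found that this fails for systems, first with unequal diffusivities \cite{GM0} and then for \eqref{sys} itself \cite{GM2}. In \cite{GM2} a singular limit gives one-dimensional periodic mutation rates with different right and left speeds. Their example shows that one constraint disappears with the second strain. It leaves open which constraints remain.

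Results on the converse question are known for other models. H\"aggstr\"om and Meester \cite{HM} proved that every centrally symmetric convex body is the limit shape of some stationary ergodic first passage percolation. For first-order periodic front propagation in dimension $d\ge3$, symmetric rational polytopes are attainable \cite{BB,JTY}, by an extension of Hedlund's example \cite{Hed}. For periodic bistable equations, Ding and Giletti \cite{DG} prescribed the front speeds in finitely many directions. We know of no earlier characterization for KPP equations or systems in almost periodic media. Their behavior is different, because diffusion makes the shape analytic in every periodic medium.

We prove that in almost periodic media, convexity is the only constraint on the spreading set of \eqref{sys} when the hair-trigger effect holds. For \eqref{scalar}, convexity and symmetry are the only constraints. We also show that a rigidity phenomenon appears when the hair-trigger effect fails, so that the epidemic moves away from its starting point.

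The idea of inserting sparse fast lanes in a medium comes from \cite{Hed,HM}. Three further difficulties arise here. First, almost periodicity requires the successive corrections to be uniformly small, and not merely sparse. Second, a population can grow in one place and use this gain to travel faster elsewhere, so the shape is not determined by the speeds along the lanes. Third, for a non-symmetric shape, the two directions of a lane must be adjusted independently at every scale, although the equation has no drift. We deal with these by an induction in which each scale supplies the controls used at the next one.

Section~\ref{s:main} states the results. Section~\ref{s:spreading} establishes the existence of the spreading set. Section~\ref{s:corridors} studies media with thin corridors. The realization theorems are proved in Section~\ref{s:realization}, and the results on periodic media and rigidity in Section~\ref{s:rigidity}.

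\section{Main results}\label{s:main}

We always assume that $d\geq2$ and that the following holds.

\begin{assumption}\label{as}
The coefficients of \eqref{sys} and \eqref{scalar} are bounded and uniformly H\"older continuous. The competition rates and the mutation rates have positive infima.
\end{assumption}

Let $m\in\{1,2\}$ be the number of strains. Both problems can be written as
\begin{equation}\label{unified}
\partial_tU_i=\Delta U_i+(A(x)U)_i-\kappa_i(x)U_i\sum_{j=1}^mU_j,\qquad 1\le i\le m,
\end{equation}
where
\[
A=(a_{ij})=\begin{pmatrix}r_u-\mu_u&\mu_v\\ \mu_u&r_v-\mu_v\end{pmatrix}\ \text{ if }m=2,\qquad A=r\ \text{ if }m=1 .
\]
We call $A$ the \emph{medium}. Every bounded, uniformly H\"older matrix function whose off-diagonal entries have positive infima is a medium. We say that $A$ has \emph{bound} $\beta\ge1$ if $|a_{ij}|\le\beta$ for all $i,j$ and $a_{ij}\ge1/\beta$ for $i\neq j$. Inequalities between vectors or matrices are meant entrywise. We write $\one=(1,\dots,1)$, and $I$ is the identity matrix.

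A medium is \emph{almost periodic} if it is a uniform limit of trigonometric polynomials $\sum c_\xi e^{i\xi\cdot x}$. It has \emph{frequencies in} a subgroup $\cM\subset\R^d$ if all the $\xi$ can be taken in $\cM$. We let $\cA_\cM$ denote the set of $C^\infty$ media with frequencies in $\cM$ and with bounded derivatives of every order. A \emph{convex body} is a compact convex set $K\subset \R^d$ with nonempty interior, and $h_K(p)=\max_{w\in K}p\cdot w$ is its support function.

\subsection{Dispersion relation and spreading set}

Let $S_A(t)$ be the semigroup of the cooperative linear system $U_t=\Delta U+A(x)U$.

\begin{proposition}[Dispersion relation]\label{p:k}
Let $A$ be almost periodic. There is a convex function $k_A:\R^d\to\R$ such that, as $t\to\infty$,
\begin{equation}\label{k}
\big[S_A(t)(e^{-p\cdot x}\one)\big]_i(y)=e^{-p\cdot y+tk_A(p)+o(t)},
\end{equation}
uniformly in $i$, in $y\in\R^d$ and in $p$ in bounded sets.
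\end{proposition}

Suppose that $(\Delta+A)(e^{-p\cdot x}\phi)=k\,e^{-p\cdot x}\phi$ for some $\phi$ that lies between two positive constants. Then $k=k_A(p)$ by comparison. In particular, for periodic $A$, the number $k_A(p)$ is the principal eigenvalue used in \cite{GM1,GM2}. We set
\begin{equation}\label{W}
\Lambda_A(w)=\sup_{p\in\R^d}\big(p\cdot w-k_A(p)\big),\qquad W_A=\{w\in\R^d:\Lambda_A(w)\le0\}.
\end{equation}
As in \cite{GM2}, we are interested in the case where the zero state is unstable, that is, $k_A(0)=-\min\Lambda_A>0$. We then call $W_A$ the \emph{spreading set} of $A$. It is the set of $w$ such that $w\cdot e\le\inf_{\lambda>0}k_A(\lambda e)/\lambda$ for all unit vectors $e$.

\begin{theorem}[Spreading set]\label{t:shape}
Let $A$ be almost periodic with $k_A(0)>0$. Then $W_A$ is a convex body, and there is $\eta>0$ with the following property. Every solution of \eqref{unified} with continuous, compactly supported, nonnegative and nonzero initial data satisfies
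\begin{align}
&\liminf_{t\to\infty}\ \inf_{x\in tF}\ \min_iU_i(t,x)\ge\eta&&\text{for every compact }F\subset\operatorname{int}W_A,\label{inside}\\
&\lim_{t\to\infty}\ \sup_{x\in tF}\ \max_iU_i(t,x)=0&&\text{for every closed }F\subset\R^d\setminus W_A.\label{outside}
\end{align}
If $m=1$, or if $\mu_u/\mu_v$ is constant, then $W_A=-W_A$.
\end{theorem}

Results of this type are known for scalar equations \cite{BN,LS} and for periodic systems \cite{Gir}. We include a proof because its estimates are needed later. The origin is interior to $W_A$ if and only if $\min k_A>0$. This is the condition for the \emph{hair-trigger effect} in \cite{GM1,Gir}.

\subsection{Realization of prescribed shapes}

The next two theorems are the main results of the paper.

\begin{theorem}[Two strains]\label{t:two}
Let $\cM$ be a dense subgroup of $\R^d$, and let $K$ be a convex body with $0\in\operatorname{int}K$. There is a two-strain medium $A\in\cA_\cM$ with $\min k_A>0$ and $W_A=K$.

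Consequently, the spreading sets of \eqref{sys} in almost periodic media with the hair-trigger effect are exactly the convex bodies that contain the origin in their interior.
\end{theorem}

\begin{theorem}[One strain]\label{t:one}
Let $\cM$ be a dense subgroup of $\R^d$, and let $K$ be a convex body with $K=-K$. There is $r\in\cA_\cM$ with $\min k_r>0$ and $W_r=K$.

Consequently, the spreading sets of \eqref{scalar} in almost periodic media are exactly the convex bodies that are symmetric about the origin.
\end{theorem}

\begin{remark}
One may take $\cM=\mathbb Q^d$, which gives limit-periodic media. One may also take $\cM=\Z^d+\Z\alpha$ with $1,\alpha_1,\dots,\alpha_d$ rationally independent. This gives quasi-periodic media with only $d+1$ basic frequencies, and $\alpha$ may be Diophantine. Such a medium is smooth in $x$. The function on the $(d+1)$-torus that generates it is continuous, and we claim no more regularity for it.
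\end{remark}

\begin{remark}
The competition rates do not affect $W_A$. In the SIS model one can therefore take large constant transmission rates, and obtain the shape $K$ from the recovery and mutation rates alone. We make no claim that the growth rates can be chosen positive.
\end{remark}

\subsection{Periodic media and one-way spreading}

Periodic media cannot give Theorem~\ref{t:two}, but they approximate every shape, including shapes that miss the origin. We use the Hausdorff distance on convex bodies.

\begin{theorem}[Periodic media]\label{t:per}
The spreading set of a periodic medium has an analytic boundary with positive curvature. The spreading sets of smooth periodic two-strain media are dense in the space of all convex bodies.
\end{theorem}

This suggests that the condition $0\in\operatorname{int}K$ in Theorem~\ref{t:two} could be removed. It cannot.

\begin{theorem}[Rigidity of one-way spreading]\label{t:rigid}
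A convex polytope with nonempty interior is the spreading set of an almost periodic two-strain medium if and only if it contains the origin in its interior. The same equivalence holds for all convex bodies outside a meagre set.
\end{theorem}

We do not know a geometric description of the remaining dense and meagre family of spreading sets that miss the origin.

\section{Existence of the spreading set}\label{s:spreading}

In this section $C$ denotes constants that depend only on $d$ and on a common bound $\beta$ of the media. Subscripts indicate further dependence.

\subsection{Linear estimates}

Let $\Gamma_t$ be the heat kernel. Let $P_A$ be the matrix kernel of $S_A$, so that $S_A(t)f(y)=\int P_A(t,y,x)f(x)\,dx$.

\begin{lemma}\label{l:basic}
Let $A,A'$ be media with bound $\beta$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every entry of $P_A(t,y,x)$ is at most $e^{Ct}\Gamma_t(y-x)$ for $t>0$, and at least $e^{-Ct}\Gamma_t(y-x)$ for $t\ge1$.
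\item If $t>2$, $|x-x'|\le R$ and $|y-y'|\le R$, then every entry of $P_A(t,y,x)$ is at most $C_R$ times every entry of $P_A(t+2,y',x')$.
\item If $\|A-A'\|_\infty\le\ep$, then $P_{A'}\le Ce^{C\ep t}P_A$ for $t\ge1$.
\item If $a_{ij}\le a'_{ij}+\ep$ on $B_R(y)$ for all $i,j$, and $0\le f(x)\le e^{Q|x-y|}\one$, then
\[
S_A(T)f(y)\le S_{A'}(T)f(y)+C_{T,Q}(\ep+e^{-R})\one .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compare $A$ with constant media above and below it.

For (ii), write $P_A(t)$ as the composition of the kernels at times $1,t-2,1$. Write $P_A(t+2)$ as the composition of the kernels at times $2,t-2,2$. Then use (i) and the inequality $\Gamma_1(z)\le C_R\Gamma_2(z+z')$ for $|z'|\le R$.

For (iii), let $V$ be a column of $P_A(t,\cdot,x)$. By (i) at time $1$ and the semigroup property, $V_j\le CV_i$ for all $i,j$ and $t\geq1$. Hence $e^{C\ep t}V$ is a supersolution for $A'$ when $t\ge1$. At $t=1$ we have $P_{A'}\le CP_A$ by (i), and comparison gives the claim.

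For (iv), use Duhamel's formula
\[
S_A(T)f-S_{A'}(T)f=\int_0^TS_{A'}(T-s)(A-A')S_A(s)f\,ds.
\]
By (i), $S_A(s)f(x)\le C_{T,Q}e^{Q|x-y|}\one$. Moreover $a_{ij}-a'_{ij}\le\ep+2\beta e^{-R}e^{|x-y|}$ on $\R^d$. One more use of (i) concludes.
\end{proof}

Let $f_x$ be the vector function equal to $\one$ on $B_1(x)$ and to $0$ elsewhere. Set
\[
\rho_A(t,x,y)=\min_i\ \inf_{B_1(y)}\,[S_A(t)f_x]_i .
\]
By comparison,
\begin{equation}\label{super}
\rho_A(t+s,x,z)\ge\rho_A(t,x,y)\,\rho_A(s,y,z).
\end{equation}

\begin{lemma}\label{l:rate}
Let $A$ be almost periodic. Then Proposition~\ref{p:k} holds. Moreover, uniformly in $x\in\R^d$ and in $w$ in bounded sets,
\begin{equation}\label{rate}
\rho_A(t,x,x+tw)=e^{-t\Lambda_A(w)+o(t)},\qquad [P_A(t,x+tw,x)]_{ij}\le e^{-t\Lambda_A(w)+o(t)},
\end{equation}
and we have
\begin{equation}\label{quad}
\big|\Lambda_A(w)-|w|^2/4\big|\le C,\qquad \big|k_A(p)-|p|^2\big|\le C.
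\end{equation}
\end{lemma}

\begin{proof}
For $t\ge1$ let $H(t,z)=\sup_x\big(-\log\rho_A(t,x,x+z)\big)$. By \eqref{super}, $H$ is subadditive in $(t,z)$. By Lemma~\ref{l:basic}(i), $H(t,z)\le C(t+|z|^2/t)$. Fekete's lemma gives
\[
\Lambda(w):=\lim_{t\to\infty}\frac{H(t,tw)}t=\inf_{t\ge1}\frac{H(t,tw)}t .
\]
This function is convex by subadditivity, and $|\Lambda(w)-|w|^2/4|\le C$ by Lemma~\ref{l:basic}(i). If $|w|,|w'|\le R$, $|w-w'|\le\theta<1$ and $t$ is large, then
\[
H(t,tw)\le H\big((1-\theta)t,(1-\theta)tw'\big)+C_R\theta t .
\]
Taking $w'$ in a finite $\theta$-net, we see that the convergence is uniform on bounded sets. This gives the lower bound on $\rho_A$ in \eqref{rate}, with $\Lambda$ in place of $\Lambda_A$.

Fix $\ep>0$. By almost periodicity there is $R_\ep$ such that every ball of radius $R_\ep$ contains a $\tau$ with $\|A(\cdot+\tau)-A\|_\infty\le\ep$. Given $x$ and $x'$, choose such a $\tau$ with $|x+\tau-x'|\le R_\ep$. Parts (iii) and (ii) of Lemma~\ref{l:basic} give, for $t>2$,
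\[
[P_A(t,x+z,x)]_{ij}\le Ce^{C\ep t}[P_A(t,x+\tau+z,x+\tau)]_{ij}\le C_\ep e^{C\ep t}\rho_A(t+2,x',x'+z).
\]
We minimize over $x'$ and use $H(s,z)\ge s\Lambda(z/s)$. As $\ep$ is arbitrary, this proves the upper bound on $P_A$ in \eqref{rate}. The upper bound on $\rho_A$ follows.

Let $k_A$ be the Legendre transform of $\Lambda$, so that $\Lambda=\Lambda_A$. Consider
\[
e^{p\cdot y}S_A(t)(e^{-p\cdot x}\one)(y)=\int P_A(t,y,x)\one\,e^{p\cdot(y-x)}\,dx .
\]
For the upper bound in \eqref{k}, use \eqref{rate} where $|y-x|\le Rt$ and Lemma~\ref{l:basic}(i) elsewhere, with $R$ large. For the lower bound, restrict the integral to $B_1(y-tw)$, where $w$ maximizes $p\cdot w-\Lambda(w)$.
\end{proof}

By comparison and Lemma~\ref{l:basic}(iii), almost periodic media satisfy
\begin{equation}\label{rules}
A\le A'\ \Rightarrow\ \Lambda_A\ge\Lambda_{A'},\qquad \Lambda_{A+cI}=\Lambda_A-c,\qquad |\Lambda_A-\Lambda_{A'}|\le C\|A-A'\|_\infty .
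\end{equation}
By convexity and \eqref{quad}, the Lipschitz constants of $\Lambda_A$ and $k_A$ on a given ball depend only on the ball and on $\beta$.

If $m=1$, then $A$ is symmetric. If $\mu_u/\mu_v$ is constant, then $A$ is conjugate to a symmetric medium by a constant positive diagonal matrix. In both cases $P_A(t,y,x)\le C\,P_A(t,x,y)^T$, and \eqref{rate} shows that $\Lambda_A$ is even.

\subsection{Proof of Theorem \ref{t:shape}}

Since $\min\Lambda_A<0$, the set $W_A$ is a convex body with interior $\{\Lambda_A<0\}$. Its symmetry in the two stated cases has just been proved. We have $0\le U(t)\le S_A(t)U(0)$. Thus \eqref{outside} follows from \eqref{rate} in the region $|x|\le Rt$, and from Lemma~\ref{l:basic}(i) outside it.

For \eqref{inside} we use, as in \cite{GM1}, that the system is cooperative at low density. Let $F'\subset\{\Lambda_A<0\}$ be a compact neighborhood of $F$. Let $A^\ep$ be obtained from $A$ by subtracting $\ep$ from every entry. For small $\ep$ it is a medium, and $\Lambda_{A^\ep}<0$ on $F'$ by \eqref{rules}. Choose $T$ such that $\rho_{A^\ep}(T,x,x+Tw)\ge2$ for all $x\in\R^d$ and $w\in F'$. Then choose $\delta_F>0$ such that $\delta_F\,\kappa_i[S_{A^\ep}(s)\one]_i\le\ep$ for all $i$ and $0\le s\le T$. We claim that, for $\delta\le\delta_F$ and $w\in F'$,
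\begin{equation}\label{step}
U(t_0)\ge\delta f_x\quad\Longrightarrow\quad U(t_0+T)\ge2\delta f_{x+Tw}.
\end{equation}
Let $Z(s)=\delta S_{A^\ep}(s)f_x-U(t_0+s)$. Where $Z_i>0$ we have $\kappa_iU_i\le\ep$, hence $\partial_tU_i-\Delta U_i\ge(A^\ep U)_i$. At such points $\partial_sZ_i-\Delta Z_i\le C\sum_jZ_j^+$. The maximum principle gives $Z\le0$ on $[0,T]$, which proves \eqref{step}.

By the strong maximum principle, $U(t_0)\ge\delta f_0$ for some $\delta>0$ and all $t_0\in[1,1+T]$. Write $t=t_0+nT$. If $t$ is large and $y\in tF$, then $w=y/(nT)$ belongs to $F'$. Applying \eqref{step} $n$ times gives $U(t)\ge\min(2^n\delta,\delta_F)f_y$. Thus $U(t)\ge\delta_Ff_y$ for all large $t$ and all $y\in tF$.

It remains to make the constant independent of $F$. Fix $w_0$ with $\Lambda_A(w_0)<0$, and let $T_0$ and $\eta$ be the values of $T$ and $\delta_F$ for the set $\{w_0\}$. Fix $n$ with $2^n\delta_{F'}\ge\eta$. If $t$ is large and $y\in tF$, then $y-nT_0w_0\in(t-nT_0)F'$. We apply the previous paragraph to $F'$ at time $t-nT_0$, and then \eqref{step} $n$ times with velocity $w_0$. This gives $U(t,y)\ge\eta\one$.\qed

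\section{Media with corridors}\label{s:corridors}

We now insert thin corridors in a background medium and estimate the resulting function $\Lambda$. A vector is called \emph{rational} if it is a real multiple of an element of $\Z^d$. The zero vector is allowed, and its corridor is a small spot. Let $\mathbb T^d=\R^d/2\pi\Z^d$.

\begin{proposition}[Corridors]\label{p:corr}
Let $w_0,\dots,w_N$ be rational vectors, and let $\beta,Q\geq 1$ and $\ep>0$. There are smooth functions $\zeta_0,\dots,\zeta_N:\mathbb T^d\to[0,1]$ with disjoint supports that have the following property.

Let $A,M_0,\dots,M_N$ be almost periodic media with bound $\beta$, such that $A\le M_i$ for all $i$. Let $L$ be large enough, depending on these media. Let $\Omega$ be a $d\times d$ matrix with $|L\Omega-I|\le1/L$. Then the medium
\begin{equation}\label{composite}
\widetilde A(x)=A(x)+\sum_{i=0}^N\zeta_i(\Omega x)\big(M_i(x)-A(x)\big)
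\end{equation}
satisfies:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Lambda_{\widetilde A}(w_i)\le\Lambda_{M_i}(w_i)+\ep$ for every $i$.
\item Let $G$ be affine with $|\nabla G|\le Q$. If $\Lambda_A\ge G$ on $\R^d$, and $\Lambda_{M_i}\ge G$ on $\R w_i$ for every $i$, then $\Lambda_{\widetilde A}\ge G-\ep$ on $\R^d$.
\end{enumerate}
\end{proposition}

In (ii), the medium $M_i$ is tested only along its own line. The proof of (ii) is a form of the perturbed test function method \cite{Ev}.

\begin{proof}
The medium $\widetilde A$ is almost periodic and has bound $\beta$. Let $\eta>0$ be small. The constants $C$ below depend only on $d,\beta,Q$ and the $w_i$. We prove (i) and (ii) with $C\eta$ in place of $\ep$.

\medskip\noindent\textbf{Step 1: The geometry.}
For $w_i\ne0$, the set $y_i+\R w_i$ projects to a closed curve in $\mathbb T^d$. Since $d\ge2$, we can choose the points $y_i$ so that these curves are distinct. Any two of them then meet in finitely many points. From each curve we remove a nonempty finite union of open arcs that contains all its crossing points and has relative length at most $\eta$. Let $\Sigma_i\subset\R^d$ be the periodic lift of what remains. For $w_i=0$, let $\Sigma_i=y_i+2\pi\Z^d$, with $y_i$ chosen off the curves and off the other such points.

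The union of the $\Sigma_i$ consists of disjoint compact segments and points, which we call \emph{pieces}. Their mutual distances exceed $3r_0$ for some $r_0>0$. If $r<r_0/4$ is small enough, there is a smooth function $\omega:[0,\infty)\to[0,1]$ with
\[
\omega=1\text{ on }[0,3r],\qquad\omega=0\text{ on }[r_0,\infty),\qquad|s\,\omega'(s)|\le\eta .
\]
We choose $\zeta_i$ equal to $1$ where $\dist(\cdot,\Sigma_i)\le r$ and to $0$ where $\dist(\cdot,\Sigma_i)\ge2r$.

\medskip\noindent\textbf{Step 2: Proof of (i).}
Let $w_i'=(L\Omega)^{-1}w_i$, which tends to $w_i$ as $L\to\infty$. By \eqref{rate}, we can fix $T\geq1$ such that
\[
\rho_{M_i}(T,x,x+Tw_i')\ge e^{-T(\Lambda_{M_i}(w_i)+\eta)}
\]
for all $x$ and all large $L$. Let $x_n=\Omega^{-1}y_i+nTw_i'$, so that $\Omega x_n=y_i+nTw_i/L$.

If $\Omega x_n\in\Sigma_i$, then $\widetilde A=M_i$ on $B_{rL/2}(x_n)$. For large $L$, Lemma~\ref{l:basic}(iv) then gives
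\[
\rho_{\widetilde A}(T,x_n,x_{n+1})\ge e^{-T(\Lambda_{M_i}(w_i)+2\eta)}.
\]
For the other indices $n$, Lemma~\ref{l:basic}(i) gives the lower bound $e^{-CT}$. There are no such indices if $w_i=0$. Otherwise $\Omega x_n$ runs around the closed curve in steps of length $T|w_i|/L$, so their upper density is at most $2\eta$ for large $L$.

We multiply these bounds using \eqref{super} and let $n\to\infty$ in \eqref{rate}. This yields $\Lambda_{\widetilde A}(w_i')\le\Lambda_{M_i}(w_i)+C\eta$. The uniform Lipschitz bound on $\Lambda_{\widetilde A}$ lets us replace $w_i'$ by $w_i$.

\medskip\noindent\textbf{Step 3: A corrector.}
Write $G(w)=p\cdot w-E$. We know that $k_A(p)\le E$, and we must show that $k_{\widetilde A}(p)\le E+C\eta$.

Let $w^*$ maximize $p\cdot w-\Lambda_{M_i}(w)$ on $\R w_i$. Then $\Lambda_{M_i}$ has a subgradient at $w^*$ of the form $p+q_i$ with $q_i\perp w_i$. By \eqref{quad} we have $|q_i|\le C$. Moreover
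\[
k_{M_i}(p+q_i)=p\cdot w^*-\Lambda_{M_i}(w^*)\le E .
\]
Since $A\le M_i$, also $k_A(p+q_i)\le E$. By convexity,
\begin{equation}\label{segment}
k_A(p+\theta q_i)\le E\qquad\text{for all }\theta\in[0,1].
\end{equation}
For each piece $\Pi\subset\Sigma_i$, pick $y_\Pi\in\Pi$ and define
\[
\chi(y)=q_i\cdot(y-y_\Pi)\,\omega\big(\dist(y,\Pi)\big)\qquad\text{where }\dist(y,\Pi)\le r_0 .
\]
Set $\chi=0$ elsewhere. As $q_i$ is orthogonal to $\Pi$, this does not depend on the choice of $y_\Pi$, and $|q_i\cdot(y-y_\Pi)|\le|q_i|\dist(y,\Pi)$. Hence $\chi$ is periodic and of class $C^1$, and near $\Pi$ we have
\begin{equation}\label{gradchi}
\big|\nabla\chi-\omega\big(\dist(\cdot,\Pi)\big)q_i\big|\le C\eta .
\end{equation}
Since $\chi$ is linear in the $q_i$, the modulus of continuity of $\nabla\chi$ does not depend on $p$.

\medskip\noindent\textbf{Step 4: Proof of (ii).}
Fix $y\in\R^d$ and let $\hat p=p+\nabla\chi(\Omega y)$. We claim that one of the media $M\in\{A,M_0,\dots,M_N\}$ satisfies
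\[
\widetilde A\le M\ \text{ on }B_{rL/2}(y),\qquad k_M(\hat p)\le E+C\eta .
\]
If $\dist(\Omega y,\Sigma_i)\le3r$ for some $i$, then $\hat p=p+q_i$ and we take $M=M_i$. Otherwise $\widetilde A=A$ on this ball, and $M=A$ works by \eqref{segment} and \eqref{gradchi}.

By \eqref{k}, we can fix $T$ such that
\[
S_M(T)\big(e^{-\hat p\cdot(x-y)}\one\big)(y)\le e^{T(k_M(\hat p)+\eta)}\one
\]
for all $y$, all these media and all $|\hat p|\le C$. Let $\Psi(x)=\exp(-p\cdot x-L\chi(\Omega x))$. Then $\Psi(x)/\Psi(y)\le e^{C|x-y|}$. As $L\to\infty$, the difference $\Psi(x)/\Psi(y)-e^{-\hat p\cdot(x-y)}$ tends to $0$ for bounded $|x-y|$, uniformly in $y$ and $p$. Parts (iv) and (i) of Lemma~\ref{l:basic} therefore give, for large $L$,
\[
S_{\widetilde A}(T)(\Psi\one)\le e^{T(E+C\eta)}\,\Psi\one\qquad\text{on }\R^d.
\]
The function $e^{p\cdot x}\Psi$ lies between two positive constants. Iterating the last inequality and using \eqref{k}, we obtain $k_{\widetilde A}(p)\le E+C\eta$.
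\end{proof}

\section{Prescribed shapes: Proof of Theorems \ref{t:two} and \ref{t:one}}\label{s:realization}

Fix a dense subgroup $\cM$ and a convex body $K$ with $0\in\operatorname{int}K$. If $m=1$, assume that $K=-K$. Let $|w|_K=\inf\{s>0:w\in sK\}$ be the gauge of $K$. Let $\nu_->0$ and $\nu_+$ be its minimum and maximum on the unit sphere. For $c>0$ set
\begin{equation}\label{g}
g_c(w)=c\,(|w|_K-1)=\max\{p\cdot w-c:\ h_K(p)\le c\}.
\end{equation}
For a suitable $a>0$, we shall construct $A\in\cA_\cM$ such that
\begin{equation}\label{goal}
\Lambda_A\ge g_a\ \text{ on }\R^d,\qquad\Lambda_A=g_a\ \text{ on }K .
\end{equation}
This gives $W_A=K$ and $\min k_A=-\Lambda_A(0)=a>0$.

The function $g_a$ is affine on each ray from the origin. It therefore suffices to make $\Lambda_A$ touch $g_a$ at the origin, and at one point beyond $\partial K$ on each ray. The first contact is provided by spots where the population grows at rate $a$. The second is provided by corridors in which it travels fast.

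\subsection{A one-way medium}

The following explicit example takes the place of the singular limit in \cite{GM2}. What we need is asymmetry of the dispersion relation at first order.

\begin{lemma}\label{l:diode}
There is a smooth $2\pi$-periodic two-strain medium $D$ on $\R$ whose principal eigenvalue $k_D$ satisfies $k_D(0)=0$ and $k_D'(0)=\sqrt3$.
\end{lemma}

\begin{proof}
Set
\[
n_1=\frac1{2-\cos x},\quad n_2=\frac1{2+\cos x},\quad\theta_1=7\sin x-\sin2x,\quad\theta_2=-7\sin x-\sin2x .
\]
Let $\phi_i=\sqrt{n_i}\,e^{-\theta_i/2}$ and $\phi_i^*=\sqrt{n_i}\,e^{\theta_i/2}$. The functions $j_i=\phi_i(\phi_i^*)'-\phi_i^*\phi_i'=n_i\theta_i'$ are
\[
j_1=1+4\cos x,\qquad j_2=1-4\cos x .
\]
Define positive off-diagonal entries of $D=(d_{ij})$ by
\[
d_{12}\,\phi_1^*\phi_2=3-2\sin x,\qquad d_{21}\,\phi_2^*\phi_1=3+2\sin x,
\]
and define the diagonal entries by the equation $\phi''+D\phi=0$. Then
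\[
\phi_1\big((\phi^*)''+D^T\phi^*\big)_1=j_1'+d_{21}\phi_2^*\phi_1-d_{12}\phi_1^*\phi_2=0,
\]
and likewise for the second component. So $\phi$ and $\phi^*$ are the principal and adjoint principal eigenfunctions at $p=0$, and $k_D(0)=0$. Differentiating the simple principal eigenvalue of $(\partial_x-p)^2+D$ at $p=0$ gives
\[
k_D'(0)=\frac{-2\int_0^{2\pi}\phi^*\cdot\phi'}{\int_0^{2\pi}\phi^*\cdot\phi}=\frac{\int_0^{2\pi}(j_1+j_2)}{\int_0^{2\pi}(n_1+n_2)}=\frac{4\pi}{4\pi/\sqrt3}=\sqrt3 .\qedhere
\]
\end{proof}

For $\xi\in\R^d\setminus\{0\}$ let $D_\xi(x)=|\xi|^2D(\xi\cdot x)$. Its frequencies lie in $\Z\xi$. Let $\perp$ denote the projection onto $\xi^\perp$, and let $k_D^*$ be the Legendre transform of $k_D$. Separation of variables gives
\begin{equation}\label{Dxi}
k_{D_\xi}(p)=|\xi|^2k_D\Big(\frac{p\cdot\xi}{|\xi|^2}\Big)+|p_\perp|^2,\qquad
\Lambda_{D_\xi}(w)=|\xi|^2k_D^*\Big(\frac{w\cdot\xi}{|\xi|^2}\Big)+\frac{|w_\perp|^2}4 .
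\end{equation}

\subsection{Prepared media}

Let $\|\cdot\|_n$ be the supremum over $\R^d$ of all entries of all derivatives of order at most $n$. The number $a$ will be fixed in Lemma~\ref{l:start}.

\begin{definition}\label{d:prep}
A medium $A\in\cA_\cM$ is \emph{$(n,\delta)$-prepared} if there are $b\in(0,a)$ and $\gamma>0$ such that the following hold.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $\Lambda_A\ge\max(g_a,g_b)+\gamma$ on $\R^d$, and $\Lambda_A(0)\le-a+\delta$.
\item For each unit vector $e$ there is $M^e\in\cA_\cM$ with $M^e\ge A$ and $\|M^e-A\|_n\le\delta$, such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Lambda_{M^e}\ge g_a$ on $\R e$, with equality at some point $w^e\in(0,\infty)e$;
\item $\Lambda_{M^e}\ge g_b+\gamma$ on $\R e$;
\item if $m=2$, then $\Lambda_{M^e}\ge g_a+\gamma$ on $(-\infty,0]e$.
\end{enumerate}
\end{enumerate}
\end{definition}

Conditions (a) and (b) give $g_a(w^e)>g_b(w^e)$, that is,
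\begin{equation}\label{beyond}
|w^e|_K>1 .
\end{equation}
Condition (c) leaves room to accelerate the direction $e$ without exceeding the target in the direction $-e$.

\begin{lemma}[Initial step]\label{l:start}
There are $a>0$, $\delta_0>0$ and a constant medium that is $(0,\delta_0)$-prepared.
\end{lemma}

\begin{proof}
It suffices to find $a,b,\gamma$ and media $M^e\in\cA_\cM$ with a common bound that satisfy (a)--(c). Indeed, we can then take a constant medium $A$ below all of them. If its diagonal entries are sufficiently negative, the first part of (P1) holds, since $\Lambda_A(w)-|w|^2/4$ is a large constant. Finally we take $\delta_0$ large. Below we write $\nu=|e|_K$.

\medskip\noindent\textbf{The case $m=1$.}
Let $b=\nu_-^{-2}$ and $a=2b$, and let $M^e$ be the constant $a-a^2\nu^2$. Then $\Lambda_{M^e}(w)=|w|^2/4-M^e$, so
\[
\min_{s\ge0}\,(\Lambda_{M^e}-g_c)(se)=c-c^2\nu^2-a+a^2\nu^2 .
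\]
For $c=a$ this minimum is $0$, and it is attained at $s=2a\nu>0$. For $c=b$ it equals $(a-b)((a+b)\nu^2-1)\ge2b$. All the functions are even, so (a) and (b) hold with $\gamma=2b$.

\medskip\noindent\textbf{The case $m=2$.}
Let $a=2$ and $b=\gamma=1$. For $c\in\{1,2\}$ define
\[
m_c^\pm(\xi)=\min_{s\ge0}\,(\Lambda_{D_\xi}-g_c)(\pm se).
\]
First take $\xi=\lambda e$ with $\lambda$ large, and let $H(s)=\lambda^2k_D(s/\lambda)$. By \eqref{Dxi}, $\Lambda_{D_\xi}(se)=H^*(s)$. The function $H$ is convex, with $H(0)=0$ and $H'\ge\sqrt3\lambda$ on $[0,\infty)$. For large $\lambda$ we also have $H\le0$ on $[-2\nu_+,0]$. Therefore
\[
m_c^+(\lambda e)=c-H(c\nu),\qquad m_c^-(\lambda e)\ge c-H\big(-c\,|-e|_K\big)\ge c .
\]
It follows that $m_1^+-m_2^+\ge\sqrt3\lambda\nu_--1$ and $m_2^+\le2-2\sqrt3\lambda\nu_-$. We can thus fix $\lambda$, independently of $e$, so that each of $m_1^+,m_1^-,m_2^-$ exceeds $m_2^+$ by at least $2$.

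By \eqref{Dxi} and \eqref{quad}, these four numbers are continuous in $\xi$. Since $\cM$ is dense, there is $\xi\in\cM$ with $|\xi-\lambda e|\le\lambda/2$ for which the three gaps are at least $1$. Then $M^e=D_\xi+m_2^+(\xi)I$ satisfies (a)--(c). The contact point is not $0$, because of (c). These media have a common bound.
\end{proof}

The next lemma is the central step. It shows that the property of being prepared reproduces itself with arbitrarily small $\delta$.

\begin{lemma}[Inductive step]\label{l:induct}
Let $A$ be $(n,\delta)$-prepared and let $0<\delta'\le\delta$. There is an $(n+1,\delta')$-prepared medium $A'$ with $\|A'-A\|_n\le3\delta$. Its off-diagonal entries are at least those of $A$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Choice of the parameters.}
For $\theta\in(0,1)$ set
\[
b'=a-\theta(a-b),\qquad\sigma=\theta\gamma/4,\qquad\gamma'=3\sigma/4 .
\]
Fix $\theta$ so small that $\theta(a-b)+6\sigma\le\delta'$. Since $g_{b'}=(1-\theta)g_a+\theta g_b$, properties (P1), (a) and (b) give
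\begin{equation}\label{margin}
\Lambda_A\ge g_{b'}+4\sigma\ \text{ on }\R^d,\qquad\Lambda_{M^e}\ge g_{b'}+4\sigma\ \text{ on }\R e .
\end{equation}
Let $w_0=0$ and $M_0=A+cI$, where $c=\Lambda_A(0)+b'-4\sigma$. By \eqref{margin} and (P1) we have $0\le c\le\delta$. Also
\begin{equation}\label{spot}
\Lambda_{M_0}(0)=g_{b'}(0)+4\sigma\ge g_a(0).
\end{equation}

Every medium below is within $3\delta$ of $A$ in the uniform norm, and its off-diagonal entries are at least those of $A$. So they all have a common bound $\beta$ that depends only on $A$ and $\delta$. By (a) and \eqref{quad}, the points $w^e$ lie in a fixed ball $B_R(0)$. Let $C_0$ be a Lipschitz constant of $\Lambda_M-g_a$ on this ball, valid for all almost periodic $M$ with bound $\beta$. Let $Q\ge1$ bound $|p|$ on the set $\{h_K\le a\}$. Choose $\eta>0$ with
\begin{equation}\label{eta}
C_0R\eta\le\sigma/2,\qquad Q\eta<a\nu_- .
\end{equation}
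Choose rational unit vectors $e_1,\dots,e_N$ that form an $\eta$-net of the sphere. Put $M_i=M^{e_i}$ and $w_i=w^{e_i}$.

\medskip\noindent\textbf{Step 2: The new media.}
Let $\zeta_0,\dots,\zeta_N$ be given by Proposition~\ref{p:corr} with $\ep=\sigma/4$. For each $J\subset\{1,\dots,N\}$, we apply that proposition with $M_i$ replaced by $M_i+2\sigma I$ for $i\in J$. We take $L$ large enough for all these finitely many families. Since $\cM$ is dense, we can choose the rows of $\Omega$ in $\cM$. After subtracting $\sigma I$, we obtain the media
\[
A_J=A-\sigma I+\sum_{i=0}^N\zeta_i(\Omega x)(M_i-A)+2\sigma\sum_{i\in J}\zeta_i(\Omega x)I\ \in\cA_\cM .
\]
We set $A'=A_\emptyset$. The $\zeta_i$ have disjoint supports, and each derivative of $\zeta_i(\Omega x)$ is $O(1/L)$. Hence, for large $L$,
\begin{equation}\label{norms}
\|A'-A\|_n\le3\delta,\qquad A_J\ge A',\qquad\|A_J-A'\|_{n+1}\le2\sigma\le\delta' .
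\end{equation}

By \eqref{g}, part (ii) of Proposition~\ref{p:corr} also applies to $G=g_c+\text{const}$ for $0<c\le a$. Take $G=g_a$ and $J=\emptyset$, using (P1), (a) and \eqref{spot}. Then take $G=g_{b'}+2\sigma$ and any $J$, using \eqref{margin} and \eqref{spot}. We obtain
\begin{equation}\label{lower}
\Lambda_{A'}\ge g_a+\gamma',\qquad\Lambda_{A_J}\ge g_{b'}+\gamma'\quad\text{for all }J.
\end{equation}
Part (i) of the proposition gives
\begin{gather}
\Lambda_{A'}(0)\le-b'+6\sigma\le-a+\delta',\label{zero}\\
\Lambda_{A_J}(w_i)\le g_a(w_i)-3\sigma/4\qquad\text{for }i\in J.\label{over}
\end{gather}
By \eqref{lower} and \eqref{zero}, $A'$ satisfies (P1) with the constants $b',\gamma',\delta'$.

\medskip\noindent\textbf{Step 3: Selection of the corridors for a given direction.}
Fix a unit vector $e$. If $m=1$, let $J=\{1,\dots,N\}$. If $m=2$, choose $p$ with $h_K(p)=a$ and $p\cdot(-e)=a\,|-e|_K$, and let
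\[
J=\{i\ge1:\ p\cdot e_i\le0\}.
\]
Take $i$ with $|e_i-e|\le\eta$. Then $i\in J$; for $m=2$ this is because $p\cdot e_i\le-a\nu_-+Q\eta<0$. By \eqref{over} and \eqref{eta},
\begin{equation}\label{over2}
(\Lambda_{A_J}-g_a)(|w_i|e)\le-\sigma/4<0 .
\end{equation}

Let $m=2$. We claim that
\begin{equation}\label{back}
\Lambda_{A_J}\ge g_a+\gamma'\qquad\text{on }(-\infty,0]e .
\end{equation}
The affine function $G(w)=p\cdot w-a$ satisfies $G\le g_a$, with equality on this half-line. So it suffices to check the hypotheses of Proposition~\ref{p:corr}(ii) for $G$. They hold for $A$, for $M_0$ and for the $M_i$ with $i\notin J$, because $G\le g_a$. Let $i\in J$. On $(-\infty,0]e_i$, property (c) gives
\[
\Lambda_{M_i}-2\sigma\ge g_a+\gamma-2\sigma\ge G .
\]
On $[0,\infty)e_i$ we have $G\le-a$, by the definition of $J$. There \eqref{margin} gives
\[
\Lambda_{M_i}-2\sigma\ge g_{b'}\ge-b'>-a\ge G .
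\]
This proves \eqref{back}.

\medskip\noindent\textbf{Step 4: Exact contact.}
For $\tau\in[0,1]$ let $M(\tau)=A'+\tau(A_J-A')$. The function
\[
\tau\longmapsto\min_{s\ge0}\,(\Lambda_{M(\tau)}-g_a)(se)
\]
is continuous by \eqref{rules}. It is positive at $\tau=0$ by \eqref{lower}, and negative at $\tau=1$ by \eqref{over2}. Let $\tau$ be one of its zeros. We check (P2) for $A'$ with the medium $M(\tau)$.

The order and norm conditions follow from \eqref{norms}. Since $M(\tau)\le A_J$, properties (b) and (c) follow from \eqref{lower} and \eqref{back}. On $[0,\infty)e$ we have $\Lambda_{M(\tau)}\ge g_a$, with equality at some point. This point is not $0$, since $\Lambda_{M(\tau)}(0)>-b'>-a$. On the opposite half-line the inequality holds by (c) if $m=2$, and by evenness if $m=1$. This proves (a).
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorems \ref{t:two} and \ref{t:one}]
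Let $\delta_n=2^{-n}\delta_0$. Lemmas~\ref{l:start} and \ref{l:induct} give $(n,\delta_n)$-prepared media $A_n$ with $\|A_{n+1}-A_n\|_n\le3\delta_n$ and nondecreasing off-diagonal entries. They converge uniformly, with all their derivatives, to a medium $A\in\cA_\cM$. The media $A_n$ and their associated media $M^e$ have a common bound. By \eqref{rules}, $\Lambda_{A_n}\to\Lambda_A$ uniformly, so $\Lambda_A\ge g_a$ by (P1).

Fix a unit vector $e$, and let $w^e$ be the contact point at stage $n$. By (P1), (a) and \eqref{rules}, the inequality
\[
\Lambda_{A_n}\le g_a+C\delta_n
\]
holds at $0$ and at $w^e$, with $C$ independent of $n$ and $e$. Since $\Lambda_{A_n}$ is convex and $g_a$ is affine on the ray, it holds on the whole segment $[0,w^e]$. By \eqref{beyond}, this segment contains $K\cap[0,\infty)e$. Letting $n\to\infty$, we obtain \eqref{goal}.

The final assertions of the two theorems now follow from Theorem~\ref{t:shape}.
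\end{proof}

\begin{remark}
By \eqref{goal}, the set where $k_A$ attains its minimum $a$ is exactly $\{h_K\le a\}$, a dilate of the polar body of $K$. Hence the dispersion relations constructed here have a flat part of prescribed shape.
\end{remark}

\section{Rigidity: Proof of Theorems \ref{t:per} and \ref{t:rigid}}\label{s:rigidity}

\subsection{A differential inequality for the dispersion relation}

The next estimate says that diffusion prevents the dispersion relation from being affine and nonconstant along a segment. It is a version of the thermodynamic uncertainty relation of statistical physics \cite{BS,GHPE}. A related property of first-order effective Hamiltonians is proved in \cite{EG}. We need a constant that does not depend on the period.

\begin{proposition}\label{p:tur}
For all $\beta$ and $Q$ there is $C_*>0$ such that $\exp(-k_A/C_*)$ is concave on $B_Q(0)$ for every almost periodic medium $A$ with bound $\beta$. If $A$ is periodic, then $k_A$ is analytic and its Hessian is positive definite.
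\end{proposition}

\begin{proof}
\textbf{Step 1: Periodic media.}
Let $|p|\le Q$ and $k=k_A(p)$. By the Krein-Rutman theorem there are positive $\Phi=e^{-p\cdot x}\phi$ and $\Phi^*=e^{p\cdot x}\phi^*$, with $\phi$ and $\phi^*$ periodic, such that
\[
(\Delta+A)\Phi=k\Phi,\qquad(\Delta+A^T)\Phi^*=k\Phi^* .
\]
The eigenvalue is simple, so $k$ and a suitably normalized $\phi$ are analytic in $p$.

We have $\Phi=e^{-k}S_A(1)\Phi=e^{-2k}S_A(2)\Phi$. Lemma~\ref{l:basic}(i) then gives $\Phi_i(y)\le C\Phi_j(y')$ for all $i,j$ and $|y-y'|\le1$. Here $C$ depends only on $d,\beta,Q$. The same holds for $\Phi^*$. Put $\ell_i=\log\Phi_i$, $\ell_i^*=\log\Phi_i^*$ and $q_{ij}=a_{ij}\Phi_j/\Phi_i$. By interior gradient estimates,
\begin{equation}\label{bounds}
|\nabla\ell_i|+|\nabla\ell_i^*|\le C,\qquad 0<q_{ij}\le C\quad(i\ne j).
\end{equation}
For periodic $f$, let $\langle f\rangle=\sum_i\int\Phi_i\Phi_i^*f_i$, where the integral is over a period cell. We normalize $\Phi^*$ so that $\langle\one\rangle=1$. Define
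\[
(\mathcal Lf)_i=\Delta f_i+2\nabla\ell_i\cdot\nabla f_i+\sum_{j\ne i}q_{ij}(f_j-f_i).
\]
This equals $\Phi_i^{-1}[(\Delta+A-k)(\Phi_jf_j)_j]_i$. Hence $\langle\mathcal Lf\rangle=0$ for periodic $f$.

We differentiate the identity $\Delta\ell_i+|\nabla\ell_i|^2+\sum_ja_{ij}e^{\ell_j-\ell_i}=k$ twice with respect to $p$, in a unit direction $e$. Denote this derivative by a dot, and let $z=\dot\ell$. Then $z_i+e\cdot x$ and $\dot z_i$ are periodic, and
\[
(\mathcal Lz)_i=\dot k,\qquad(\mathcal L\dot z)_i+2|\nabla z_i|^2+\sum_{j\ne i}q_{ij}(z_j-z_i)^2=\ddot k .
\]
We average both identities, and integrate the term $\Delta z_i$ by parts in the first. This gives
\[
\dot k=\Big\langle(\nabla\ell_i-\nabla\ell_i^*)\cdot\nabla z_i+\sum_{j\ne i}q_{ij}(z_j-z_i)\Big\rangle,\qquad
\ddot k=\Big\langle2|\nabla z_i|^2+\sum_{j\ne i}q_{ij}(z_j-z_i)^2\Big\rangle .
\]
Since $\nabla z_i$ has mean $-e$ over a cell, $\ddot k>0$. By \eqref{bounds} and the Cauchy-Schwarz inequality, $\dot k^2\le C_*\ddot k$. This is the concavity of $\exp(-k_A/C_*)$.

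\medskip\noindent\textbf{Step 2: Almost periodic media.}
It suffices to find periodic media $A_n$ with bound $\beta$ such that $k_{A_n}\to k_A$ pointwise. By almost periodicity there are numbers $\tau_n\to\infty$ such that translation by $\tau_n$ along each coordinate axis changes $A$ by at most $1/n$. Let $\zeta\ge0$ be smooth and compactly supported, with $\sum_{z\in\Z^d}\zeta(\cdot-z)=1$. Set
\[
A_n(x)=\sum_{z\in\Z^d}\zeta(x/\tau_n-z)\,A(x-\tau_nz).
\]
This medium is periodic and has bound $\beta$. On every ball of radius $\tau_n$, it is within $C/n$ of a translate of $A$.

Fix $p$ and $\ep>0$. By \eqref{k} there is $T$ such that, for $M=A$ and all its translates,
\[
e^{T(k_A(p)-\ep)}e^{-p\cdot x}\one\le S_M(T)(e^{-p\cdot x}\one)\le e^{T(k_A(p)+\ep)}e^{-p\cdot x}\one .
\]
By Lemma~\ref{l:basic}(iv), the same holds for $M=A_n$ with $2\ep$ in place of $\ep$, when $n$ is large. Iteration gives $|k_{A_n}(p)-k_A(p)|\le2\ep$.
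\end{proof}

\subsection{Proof of Theorem \ref{t:per}}

Let $A$ be periodic with $k_A(0)>0$. By Proposition~\ref{p:tur} and \eqref{quad}, $\Lambda_A$ is analytic with positive definite Hessian. Its minimum is negative, so its zero set is an analytic hypersurface with positive curvature.

Now let $K$ be any convex body. Choose finitely many points $w_i=\sqrt3\,\xi_i\in K$, with $\xi_i\in\mathbb Q^d\setminus\{0\}$, whose convex hull is as close to $K$ as we wish. Let $M_i=D_{\xi_i}$, and let $A$ be a constant medium below all the $M_i$. By Lemma~\ref{l:diode} and \eqref{Dxi}, $\Lambda_{M_i}(w_i)=0$, and there is $C_1$ such that
\[
k_A(p)\le k_{M_i}(p)\le p\cdot w_i+C_1|p|^2\le h_K(p)+C_1|p|^2\qquad\text{for }|p|\le1 .
\]
For $s\in(0,1)$, apply Proposition~\ref{p:corr} with $\ep=s^2$, $Q=1$ and $\Omega=I/L$. We take for $L$ a large common multiple of the denominators of the $\xi_i$. Then $A^s=\widetilde A+2s^2I$ is smooth and periodic.

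By (i), $\Lambda_{A^s}(w_i)<0$. Hence $k_{A^s}(0)>0$, and $W_{A^s}$ contains the convex hull of the $w_i$. By (ii),
\[
k_{A^s}(p)\le h_K(p)+(C_1+3)s^2\qquad\text{for }|p|=s .
\]
Every $w\in W_{A^s}$ satisfies $p\cdot w\le k_{A^s}(p)$, and so $\dist(w,K)\le(C_1+3)s$. It remains to take $s$ small.\qed

\subsection{Proof of Theorem \ref{t:rigid}}

Sufficiency is Theorem~\ref{t:two}. For necessity, fix an integer $j\ge1$. Let $\mathcal F_j$ be the closure, for locally uniform convergence, of the set of functions $k_A$ with $A$ almost periodic, of bound $j$, and $k_A(0)\ge1/j$. By convexity and \eqref{quad}, $\mathcal F_j$ is compact. Its elements satisfy \eqref{quad} and the concavity property of Proposition~\ref{p:tur}. Since $s\mapsto e^{-s/C_*}$ is strictly convex, each $k\in\mathcal F_j$ is constant on every segment on which it is affine.

Let $k\in\mathcal F_j$, let $\Lambda$ be its Legendre transform, and let $K=\{\Lambda\le0\}$. This is a convex body, because $\min\Lambda\le-1/j$. Let $w\in\partial K$. The outer normals to $K$ at $w$ are the positive multiples of the elements of the subdifferential $\partial\Lambda(w)$ \cite[Corollary 23.7.1]{Roc}. On the convex set $\partial\Lambda(w)$ we have $k(p)=p\cdot w$. So $k$ is affine there, and hence constant. Therefore the numbers $h_K(n)=n\cdot w$, where $n$ ranges over the outer normals at $w$, are all positive, all zero or all negative.

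Suppose that $K$ is a polytope, and attach to each facet the sign of $h_K$ at its outer normal. We have just shown that two facets with a common point have the same sign. Since $d\ge2$, the boundary of $K$ is connected, so all facets have the same sign. If this sign were not positive, then $sK\subset K$ for all $s>1$, which is impossible for a convex body. So it is positive, and $0\in\operatorname{int}K$. This proves the statement on polytopes.

Finally, the map $k\mapsto K$ is continuous on $\mathcal F_j$. Indeed, by \eqref{quad} the Legendre transforms converge locally uniformly and are uniformly coercive, and their minima are at most $-1/j$. The image of $\mathcal F_j$ is thus compact. The bodies in this image with $0\notin\operatorname{int}K$ form a closed set that contains no polytope. As polytopes are dense, this set is nowhere dense. The union of these sets over $j$ is meagre, and it contains every spreading set that does not have the origin in its interior.\qed

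\end{document}
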